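\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The size of the $t$-core for every $t$]
{The size of the $t$-core of a random partition: sharp limit laws for every $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

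\begin{abstract}
For fixed $t$, the size of the $t$-core of a uniformly random partition of $n$ is known to be asymptotically gamma distributed. We determine its law when $t$ is allowed to depend on $n$. For all $6\le t\le n$, we show that the standardized size is as close to a standardized gamma variable of shape $(t-1)/2$ as it is to any continuous variable, up to an absolute constant. This fails for $t\le5$. We deduce that the error in the classical gamma law has exact order $\min(1,t^{3/2}/\sqrt n)$ for $t\ge6$. Finally, we find the exact orders of the errors in the normal and Poisson approximations for all $2\le t\le n$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Deleting rim hooks of length $t$ from a partition $\lambda$ for as long as possible leaves its \emph{$t$-core}, $\core_t(\lambda)$. The number of deletions is the \emph{$t$-weight} of $\lambda$, and it equals the number of hook lengths of $\lambda$ divisible by $t$. For prime $t$, the core labels the $t$-block of the corresponding character of the symmetric group, and the weight determines the defect of that block~\cite{JK}.

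Let $2\le t\le n$, choose $\lambda\vdash n$ uniformly at random, and put
\[
Y_n=|\core_t(\lambda)|,\qquad W_n=\frac{n-Y_n}{t},\qquad m=\E W_n,\qquad \sigma^2=\Var W_n .
\]
Let $\alpha=(t-1)/2$ and $\beta=\pi/\sqrt6$, and let $G$ be a gamma variable of shape $\alpha$ and rate $1$. Ayyer and Sinha~\cite[Theorem 1.4]{AS} proved that, for \emph{fixed} $t$,
\begin{equation}\label{eq:classical}
\beta Y_n/\sqrt n\longrightarrow G
\end{equation}
weakly and in moments. This limit had been found earlier by Lulov and Pittel~\cite{LP}. In terms of $W_n$, and again for fixed $t$, it was also studied by Griffin, Ono and Tsai~\cite{GOT} and by Lang, Wan and Xu~\cite{LWX}. Our aim is to remove the restriction on $t$ and to find the true rate of convergence.

Throughout, $n$ exceeds an absolute constant. The constants in $O$, $\ll$ and $\asymp$ are \emph{absolute}, except where $t$ is declared to be fixed. We write $\wh X=(X-\E X)/\sqrt{\Var X}$, we let $g$ be the density of $\wh G$, and we denote the Kolmogorov and total variation distances by $\dK$ and $\dTV$. The governing parameter is $\sigma$, which will be shown to satisfy
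\begin{equation}\label{eq:sigma}
1+\sigma^2\asymp 1+\Big(\frac nt+t\Big)e^{-\beta t/\sqrt n}.
\end{equation}

\begin{theorem}\label{thm:main}
For all $6\le t\le n$,
\begin{equation}\label{eq:main}
\dK(\wh Y_n,\wh G)\asymp\frac1{1+\sigma},
\end{equation}
and the lower bound holds with any continuous random variable in place of $\wh G$. Moreover, for all $k\equiv n \pmod t$,
\begin{equation}\label{eq:local}
\sigma\,\Prob(Y_n=k)=g\Big(\frac{k-\E Y_n}{t\sigma}\Big)+O\Big(\frac1\sigma+e^{-t/4}\Big).
\end{equation}
\end{theorem}

The error in \eqref{eq:main} has order $\sqrt{t/n}$ for $t\le\sqrt n$. It tends to zero exactly when
\[
\beta t/\sqrt n-\tfrac12\log n-\log\log n\longrightarrow-\infty ,
\]
and otherwise no continuous approximation exists. The normalization in \eqref{eq:classical} breaks down much sooner. Put $D(n,t)=\dK(\beta Y_n/\sqrt n,\,G)$.

\begin{theorem}\label{thm:classical}
For all $6\le t\le n$,
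\[
D(n,t)\asymp\min\big(1,\ t^{3/2}/\sqrt n\big).
\]
For each fixed $t\in\{2,3,4,5\}$, both this estimate and \eqref{eq:main} are false. Further, $D(n,2)\asymp n^{-1/4}$.
\end{theorem}

\begin{cor}\label{cor:range}
Let $t=t(n)$. Then $D(n,t)\to0$ if and only if $t=o(n^{1/3})$, while $\E Y_n\sim\alpha\sqrt n/\beta$ if and only if $t=o(\sqrt n)$.
\end{cor}

We do not find the exact order of $D(n,t)$ for $t=3,4,5$. Proposition~\ref{prop:lattice} shows that finding its exponent is equivalent to a lattice point problem, which is a circle problem for $t=3$ and a sphere problem for $t=4$. Our last two theorems have no exceptional values of $t$.

\begin{theorem}\label{thm:normal}
Let $Z$ be standard normal. For all $2\le t\le n$,
\[
\dK(\wh Y_n,Z)\asymp\min\Big(1,\ \big(te^{-\beta t/\sqrt n}\big)^{-1/2}\Big),
\]
and the lower bound holds with any normal variable in place of $Z$. If the right side tends to zero, then all moments of $\wh Y_n$ converge to those of $Z$.
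\end{theorem}

\begin{theorem}\label{thm:poisson}
Let $\Po(m)$ be the Poisson law of mean $m$. Then
\[
\dTV(W_n,\Po(m))\asymp
\begin{cases}
1,&2\le t\le\sqrt n,\\
\min(m,m^2)\,\min(1,t^2n^{-3/2}),&\sqrt n\le t\le n.
\end{cases}
\]
This tends to zero if and only if $t/\sqrt n\to\infty$. If $t\to\infty$ and $te^{-\beta t/\sqrt n}\to\nu<\infty$, then $W_n$ converges in law to $\Po(\nu)$.
\end{theorem}

Thus every sequence $t(n)$ has a subsequence along which the limit is gamma, normal or (possibly degenerate) Poisson.

\begin{rem}
The closest results for growing $t$ are the following. Tyler~\cite{Ty} found an asymptotic formula for the number $c_t(k)$ of $t$-cores of size $k$, with relative error $O(1/\min(t,\sqrt k))$. This is a local limit theorem for the unconditioned core of Section~\ref{sec:boltz}, and it overlaps with some of our auxiliary estimates. Its error is too large to give \eqref{eq:main} when $t=o(n^{1/3})$, but Lemma~\ref{lem:height} adapts his treatment of the minor arcs. Peluse and Soundararajan~\cite[Propositions 1 and 2]{PS} bounded the lower tail of $W_n$. They also showed that $\Prob(W_n=0)=\exp(-te^{-\beta t/\sqrt n})+O(n^{-1/12})$ when $\beta t/\sqrt n\ge\frac12\log n-20$, in agreement with Theorem~\ref{thm:poisson}. For fixed $t\ge6$, the rate $n^{-1/2}$ corresponds to the classical estimate of Landau and Walfisz for lattice points in rational ellipsoids of dimension at least five.
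\end{rem}

Section~\ref{sec:prelim} sets up a model in which core and weight are independent. In Section~\ref{sec:residue} we prove the gamma approximation in that model, on each residue class modulo $t$. Theorems~\ref{thm:main}, \ref{thm:classical} and~\ref{thm:normal} and Corollary~\ref{cor:range} are proved in Section~\ref{sec:distrib}, and Theorem~\ref{thm:poisson} in Section~\ref{sec:poisson}.

\section{Preliminaries}\label{sec:prelim}

The letter $c$ denotes positive constants, except as an integer index in Section~\ref{sec:residue}. The standard normal density and distribution function are $\phi$ and $\Phi$.

\subsection{Cores, quotients and the Boltzmann measure}\label{sec:boltz}
For $\re z>0$, let
\[
L(z)=-\sum_{j\ge1}\log(1-e^{-jz})=\sum_{j\ge1}\frac{\sigma_1(j)}{j}e^{-jz},
\qquad K(z)=L(z)-tL(tz),
\]
where $\sigma_1$ is the sum of divisors. The transformation law of Dedekind's $\eta$ reads
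\begin{equation}\label{eq:modular}
L(z)=\frac{\pi^2}{6z}+\frac12\log\frac z{2\pi}-\frac z{24}+L(4\pi^2/z).
\end{equation}
Since $|L^{(k)}(z)|\le|L^{(k)}(\re z)|$, it follows that
\begin{equation}\label{eq:deriv}
L^{(k)}(z),\ K^{(k)}(z)\ll(\re z)^{-k-1}\qquad(0\le k\le4).
\end{equation}
The trapezoidal rule, applied to the strictly convex function $u/(e^u-1)$, gives
\begin{equation}\label{eq:trap}
-L'(y)=\sum_{j\ge1}\frac j{e^{jy}-1}>\frac{\pi^2}{6y^2}-\frac1{2y}\qquad(y>0).
\end{equation}

We use Fristedt's conditioning device~\cite{Fr}. For $s>0$, let $\Prob_s$ give each partition $\lambda$ the mass $e^{-s|\lambda|-L(s)}$. Write $N,Y,W$ for its size, core size and weight, so that $N=Y+tW$. Given $N=n$, the pair $(Y,W)$ has the law of $(Y_n,W_n)$. By the core--quotient bijection~\cite[Section 2.7]{JK}, $Y$ and $W$ are independent under $\Prob_s$, and $W$ is the total size of $t$ independent partitions of law $\Prob_{ts}$. Thus, for $\re w<s$,
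\[
\E_se^{wY}=e^{K(s-w)-K(s)},\qquad \E_se^{wtW}=e^{tL(ts-tw)-tL(ts)} .
\]
In particular, $W$ is compound Poisson, with jumps of size $j$ occurring at rate $\nu_j=t\sigma_1(j)e^{-jts}/j$. Set
\[
x=ts,\quad \mu=te^{-x},\quad a=\Var_sY,\quad b=\Var_s(tW),\quad V=a+b,\quad \tau^2=\frac{ab}V,
\]
and $\delta=(t^2-1)/24$.

\begin{lem}\label{lem:R}
Suppose that $x\le1$. Then $K(z)=-\alpha\log(z/2\pi)-\frac t2\log t+\delta z+R(z)$, where
\[
R^{(k)}(s-iu)\ll tx^3s^{-k}\qquad(0\le k\le4,\ |u|\le sx^{-2/5}).
\]
Consequently $\E_sY=\alpha/s-\delta+O(t^2x^2)$ and $a=\alpha s^{-2}(1+O(x^3))$.
\end{lem}

\begin{proof}
By \eqref{eq:modular}, $R(z)=L(4\pi^2/z)-tL(4\pi^2/(tz))$. Within distance $s/2$ of $s-iu$ we have $\re(1/(tz))\gg x^{-1/5}$, so $R(z)\ll t\exp(-cx^{-1/5})\ll tx^3$. Now apply Cauchy's estimates.
\end{proof}

Except in Section~\ref{sec:residue}, we choose $s$ so that $\E_sN=n$. By \eqref{eq:modular},
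\[
s=\frac\beta{\sqrt n}+O\Big(\frac1n\Big),\qquad V=\frac{\pi^2}{3s^3}(1+O(s)),\qquad \mu=te^{-\beta t/\sqrt n+O(t/n)} .
\]
Fix a sufficiently small absolute constant $x_0>0$. We call $t$ \emph{small} if $x\le x_0$ and \emph{large} otherwise. The choice of $x_0$ uses only estimates for $x\le 2x_0$, whose constants do not depend on it. For small $t$ we have $a\asymp t/s^2$ and $b\asymp s^{-3}$. For large $t$ we have $\sum_jj^k\nu_j\asymp\mu$ for $0\le k\le4$, and so $b\asymp t^2\mu$.

\subsection{The gamma density}

\begin{lem}\label{lem:gamma}
Let $t\ge6$. Then $g(y)\ll e^{-c|y|}$, and the following hold.
\begin{enumerate}
\item If $|A-1|+|B|\le\epsilon\le\frac12$, then $Ag(Ay+B)-g(y)$ is $O(\epsilon)$ in $L^1$ and $L^\infty$.
\item If $0\le\rho\le1$, then $g(y)e^{-\rho y^2/2}-g(y\sqrt{1+\rho})$ is $O(\rho/\sqrt t)$ in $L^1$ and $L^\infty$.
\item $\|g-\phi\|_\infty+\dK(\wh G,Z)\ll t^{-1/2}$, and $\dK(\wh G,Z')\gg t^{-1/2}$ for every normal $Z'$.
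\end{enumerate}
\end{lem}

\begin{proof}
Put $z=y/\sqrt\alpha>-1$ and $g_1(y)=g(y)/(1+z)$. By Stirling's formula, $g_1(y)\asymp((1+z)e^{-z})^{\alpha-2}e^{-2z}$. Since $(1+z)e^{-z}\le e^{-\min(z^2,|z|)/4}$ and $\alpha-2\ge\alpha/5$, we get $g_1(y)\ll e^{-|y|/20}$. Also $g\in C^1(\R)$, and
\[
g'(y)+yg(y)=(y^2-1)g_1(y)/\sqrt\alpha .
\]
So $g,g'\ll e^{-c|y|}$, which gives (1). With $w=y\sqrt{1+\theta}$,
\[
\frac{\partial}{\partial\theta}\Big(g(w)e^{-(\rho-\theta)y^2/2}\Big)
=e^{-(\rho-\theta)y^2/2}\,\frac{w(w^2-1)g_1(w)}{2(1+\theta)\sqrt\alpha},
\]
and integration over $0\le\theta\le\rho$ gives (2).

The upper bounds in (3) are standard consequences of Stirling's formula and the Edgeworth expansion
\[
\Prob(\wh G\le y)=\Phi(y)+\frac{(1-y^2)\phi(y)}{3\sqrt\alpha}+O(1/\alpha).
\]
Suppose that $\alpha$ is large and that this is uniformly within a small distance $d$ of $\Phi(Ay+B)$. Then $Ay+B=y+(1-y^2)/(3\sqrt\alpha)+O(d+1/\alpha)$ for $y=-1,0,1$, and the second difference gives $d\gg\alpha^{-1/2}$. For the finitely many remaining $t$, note that a gamma law is not a limit of normal laws.
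\end{proof}

\subsection{Local estimates}
For an integer-valued $X$ and real $k$, put
\[
p_X(k)=\frac1{2\pi}\int_{-\pi}^\pi\E_se^{iu(X-k)}\,du .
\]
This is real, and it equals $\Prob_s(X=k)$ when $k\in\Z$.

\begin{lem}\label{lem:llt}
For large $t$ we have $a\asymp s^{-3}$. Further, let $(X,\epsilon)$ be one of
\begin{enumerate}
\item[(i)] $(N,\sqrt s)$;
\item[(ii)] $(W,\sqrt s)$, with $t$ small;
\item[(iii)] $(Y,\sqrt s)$, with $t$ large;
\item[(iv)] $(W,\mu^{-1/2})$, with $t$ large and $\mu\ge1$.
\end{enumerate}
Put $S^2=\Var_sX$. Then, for some real $\gamma\ll\epsilon$,
\begin{equation}\label{eq:edge}
\int_\R(1+\xi^4)\Big|\mathbf 1_{|\xi|\le\pi S}\,\E_se^{i\xi\wh X}-(1-i\gamma\xi^3)e^{-\xi^2/2}\Big|\,d\xi\ll\epsilon^2 .
\end{equation}
Consequently, with $y=(k-\E_sX)/S$,
\begin{equation}\label{eq:llt}
Sp_X(k)=\phi(y)+O\big(\epsilon\min(1,|y|)+\epsilon^2\big),\qquad p_X^{(j)}\ll S^{-j-1}\quad(j=0,1,2).
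\end{equation}
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:decay}
|\E_se^{iuX}|\ll\exp\big(-c\min(S^2u^2,\epsilon^{-2})\big)\qquad(|u|\le\pi).
\end{equation}
For any $s\le1$, put $q=e^{-s}$. As $\sigma_1(j)\ge j$,
\begin{equation}\label{eq:Ndecay}
-\log|\E_se^{iuN}|\ge\sum_{j\ge1}q^j(1-\cos ju)=\frac{q(1+q)(1-\cos u)}{(1-q)|1-qe^{iu}|^2}\gg\min\Big(\frac{u^2}{s^3},\frac1s\Big).
\end{equation}
This is case (i). Replacing $s$ by $x$ and multiplying by $t$ gives (ii), where $S^2\asymp t/x^3$. Case (iv) follows from $|\E_se^{iuW}|\le e^{-\mu(1-\cos u)}$.

For (iii), note that if $x\ge1$ then
\[
-\log|\E_se^{iutW}|\ll\mu\min(t^2u^2,1)\le x^3e^{-x}\min(u^2s^{-3},s^{-1}).
\]
If $x$ exceeds a suitable constant $x_1$, we subtract this from \eqref{eq:Ndecay} and obtain
\begin{equation}\label{eq:Ydecay}
|\E_se^{iuY}|\ll\exp\big(-c\min(u^2s^{-3},s^{-1})\big).
\end{equation}
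Suppose instead that $x_0<x\le x_1$. By \cite[Bijection 2]{GKS}, the $t$-cores correspond to vectors $(k_0,\dots,k_{t-1})\in\Z^t$ of sum zero, the size being $\sum_j(tk_j^2/2+jk_j)$. So we may take independent $k_j$ with weights $\exp(-xk^2/2-s(j-\alpha)k)$ and condition their sum to vanish. That sum is symmetric and log-concave with variance $O(t)$, so it vanishes with probability $\gg t^{-1/2}$. Each $k_j$ takes each of the values $0$ and $1$ with probability $\gg1$. Detecting the condition by a Fourier integral, we find
\[
|\E_se^{iuY}|\ll\sqrt t\int_{-\pi}^\pi e^{-c\sum_j(1-\cos(\theta+ju))}\,d\theta
=\sqrt t\int_{-\pi}^\pi e^{-c(t-T\cos\theta)}\,d\theta,
\]
where $T=|\sum_{j<t}e^{iju}|$. Now $2(t-T\cos\theta)\ge(t-T)+t(1-|\cos\theta|)$, and $t-T\gg t\min(t^2u^2,1)$. As $t\asymp1/s$, this gives \eqref{eq:Ydecay} again. By \eqref{eq:Ydecay}, all atoms of $Y$ are $O(s^{3/2})$. Chebyshev's inequality then gives $a\gg s^{-3}$, while $a\le V$. This proves $a\asymp s^{-3}$ and \eqref{eq:decay}.

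In all four cases $\epsilon^{-1}\ll S\ll\epsilon^{-3}$. For $k=3,4$, the $k$th derivative of $\log\E_se^{i\xi\wh X}$ is $O(\epsilon^{k-2})$, by \eqref{eq:deriv} or, in case (iv), by $\sum j^k\nu_j\asymp\mu$. By Taylor's theorem, the integrand in \eqref{eq:edge} is $O(\epsilon^2(1+\xi^{10})e^{-\xi^2/4})$ for $|\xi|\le c/\epsilon$. By \eqref{eq:decay}, the other $\xi$ contribute $O(\epsilon^{-15}e^{-c/\epsilon^2})$. This proves \eqref{eq:edge}. Fourier inversion gives \eqref{eq:llt}, the cubic term contributing $\gamma(y^3-3y)\phi(y)$.
\end{proof}

\section{Asymptotics of $t$-cores in residue classes}\label{sec:residue}

In this section $t\ge6$, and $s>0$ is any number with $x=ts\le2x_0$. Put $\epsilon=s\sqrt t=x/\sqrt t$. Given $k_0\in\Z$, define a measure on $\R$ by
\[
Q(\,\cdot\,)=t\,\Prob_s\big(\wh Y\in\cdot\,,\ Y\equiv k_0\ (\mathrm{mod}\ t)\big).
\]

\begin{prop}\label{prop:Q}
The measure $Q$ has the following properties.
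\begin{enumerate}
\item $Q((-\infty,y])=\Prob(\wh G\le y)+O(\epsilon)$ for all $y$.
\item If $k\equiv k_0\pmod t$ and $y=(k-\E_sY)/\sqrt a$, then
\[
(\sqrt a/t)\,Q(\{y\})=g(y)+O(\epsilon+e^{-t/4}).
\]
\item If $x\le x_0$, then $\int e^{|y|/4}\,dQ(y)\ll1$.
\end{enumerate}
\end{prop}

The proof rests on two estimates for $\chi(u)=\E_se^{iuY}$. For $\im\omega>0$, let
\[
h(\omega)=\max_{(c,d)\in\Z^2\setminus\{0\}}\frac{\im\omega}{|c\omega+d|^2}\ \ge\ \frac{\sqrt3}2
\]
be the largest imaginary part in the $\mathrm{SL}_2(\Z)$-orbit of $\omega$. Set
\[
H=2\pi/x,\qquad U=x^{-2/5},\qquad \omega_v=(v+i)/H .
\]

\begin{lem}\label{lem:height}
For $v\in\R$ and $j\in\Z$,
\[
\chi(sv+2\pi j/t)\ll e^{t/100}\big(h(\omega_v)/H\big)^{\alpha/2}.
\]
If $|v|\le U$ and $t\nmid j$, then $\chi(sv+2\pi j/t)\ll\exp(-tx^{-1/5}/2)$.
\end{lem}

\begin{proof}
The function $f(\omega)=(\im\omega)^{1/4}|\eta(\omega)|$ is $\mathrm{SL}_2(\Z)$-invariant. Hence $f=h^{1/4}e^{-\pi h/12+\theta}$ with $|\theta|\le L(\pi\sqrt3)<1/200$. The definition of $K$ gives
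\[
|\chi(sv+2\pi j/t)|=\frac{f(\omega_v)^t}{f((\omega_v+j)/t)}\cdot\frac{f(\omega_0/t)}{f(\omega_0)^t}.
\]
Here $h(\omega_0)=H$ and $h(\omega_0/t)=tH$. Write $h_1=h(\omega_v)$ and
\begin{equation}\label{eq:h0}
h_0=h\Big(\frac{\omega_v+j}t\Big)=\max_{(c,d)\neq0}\frac{t\im\omega_v}{|c\omega_v+cj+td|^2}\le th_1 .
\end{equation}
With $\Delta=th_1-h_0\ge0$ we have $th_1/h_0\le1+2\Delta$. Therefore
\[
\chi(sv+2\pi j/t)\ll e^{t/100}\Big(\frac{h_1}H\Big)^{\alpha/2}\Big(\frac{th_1}{h_0}\Big)^{1/4}e^{-\pi\Delta/12}
\ll e^{t/100}\Big(\frac{h_1}H\Big)^{\alpha/2}e^{-\Delta/4},
\]
which proves the first claim.

Let $|v|\le U$. Then $\im\omega_v/|\omega_v|^2=H/(1+v^2)\ge\pi x^{-1/5}>2$. For integers $c$ and $d'\ne0$ we have $|c\omega_v+d'||\omega_v|\ge\im\omega_v$, so $\im\omega_v/|c\omega_v+d'|^2<1/2$. Hence $h_1=H/(1+v^2)$. If $t\nmid j$, then $cj+td=0$ forces $|c|\ge2$ in \eqref{eq:h0}, so $h_0\le th_1/4$. Thus $\Delta/4\ge\frac{3\pi}{16}tx^{-1/5}$, and the second claim follows.
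\end{proof}

The next lemma needs the hypothesis $t\ge6$, in the form $\alpha/2\ge5/4$.

\begin{lem}\label{lem:minor}
We have
\[
\sum_{j=0}^{t-1}\int_{U\le|v|\le H/2}|\chi(sv+2\pi j/t)|\,\frac{dv}{|v|}\ll xe^{-3t/10}.
\]
\end{lem}

\begin{proof}
By symmetry, let $U\le v\le H/2$. Then
\[
\frac{h(\omega_v)}H=\max_{(c,p)\ne0,\ c\ge0}\frac1{c^2+(cv-pH)^2}\le\frac14,
\]
as one sees by treating $c=0$, $c=1$ and $c\ge2$ separately. So $(h/H)^{\alpha/2}\ll2^{-t/2}(h/H)^{5/4}$. Since $te^{t/100}2^{-t/2}\ll e^{-3t/10}$, Lemma~\ref{lem:height} reduces the claim to
\[
\int_U^{H/2}\big(h(\omega_v)/H\big)^{5/4}\,\frac{dv}v\ll x .
\]
A maximizing pair satisfies $(cv-pH)^2\le2H/\sqrt3<H^2/4$, whence $c\ge1$ and $0\le p\le c$. The points where $p=0$ contribute at most $\int_U^\infty v^{-7/2}dv\ll x$. Where $p\ge1$ we have $v\ge pH/(2c)$, so these points contribute at most
\[
\sum_{1\le p\le c}\frac{2c}{pH}\int_\R\frac{dw}{(c^2+c^2w^2)^{5/4}}\ll\frac1H\sum_{c\ge1}\frac{\log2c}{c^{3/2}}\ll x.\qedhere
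\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
Put $\kappa=s\sqrt a=\theta\sqrt\alpha$, so that $\theta=1+O(x^3)$ by Lemma~\ref{lem:R}. Let $A(v)=\E_se^{i\kappa v\wh Y}$ and $B(v)=\E e^{i\kappa v\wh G}$. With $\psi(v)=-\log(1-iv)-iv$,
\[
\log A(v)=\alpha\psi(v)+R(s-isv)-R(s)+isvR'(s),\qquad\log B(v)=\alpha\psi(\theta v).
\]
These agree to second order at $0$, since both variables are standardized. The functions $\psi'''(v)$ and $v\psi''''(v)$ are bounded, so by Lemma~\ref{lem:R} the third derivatives differ by $O(tx^3)$ for $|v|\le U$. In this range, therefore,
\[
\log A(v)-\log B(v)\ll tx^3|v|^3\le tx\min(1,|v|^3).
\]
Since $|B(v)|=(1+\theta^2v^2)^{-\alpha/2}$ and $x_0$ is small, it follows that
\[
A(v)-B(v)\ll tx\min(1,|v|^3)(1+\theta^2v^2)^{-\alpha/4}.
\]
Integrating,
\begin{equation}\label{eq:major}
\int_{|v|\le U}|A(v)-B(v)|\Big(\frac1{|v|}+\kappa\Big)dv\ll tx\cdot t^{-3/2}=\epsilon .
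\end{equation}
As $\theta U\ge2$ and $\alpha\ge5/2$, we also have
\begin{equation}\label{eq:Btail}
\int_{|v|>U}|B(v)|\frac{dv}{|v|}\ll x2^{-\alpha}\ll\epsilon,\qquad \kappa\int_{|v|>U}|B(v)|\,dv\ll e^{-t/4}.
\end{equation}

Next,
\[
\int e^{i\kappa vy}\,dQ(y)=e^{-isv\E_sY}\sum_{j=0}^{t-1}e^{-2\pi ijk_0/t}\chi(sv+2\pi j/t).
\]
For $|v|\le U$ this is $A(v)+O(\epsilon^{10})$, by Lemma~\ref{lem:height}. In particular $Q(\R)=1+O(\epsilon^{10})$. Let $A_0(v)$ be the same expression divided by $Q(\R)$. Esseen's smoothing inequality~\cite[XVI.3]{Fe} bounds the error in (1) by a constant multiple of
\[
\epsilon^{10}+\frac1{\kappa H}+\int_{|v|\le H/2}|A_0(v)-B(v)|\,\frac{dv}{|v|},
\]
and $\kappa H\asymp1/\epsilon$. For $|v|\le\epsilon^5$, the trivial bound $\int|y|\,dQ\le t$ gives $A_0(v)-B(v)\ll t^2|v|\le\epsilon^{-4}|v|$. For $\epsilon^5\le|v|\le U$ we use \eqref{eq:major}, noting that $U\le1/\epsilon$. For $|v|\ge U$ we use Lemma~\ref{lem:minor} and \eqref{eq:Btail}. Each range contributes $O(\epsilon)$, which proves (1).

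The measure $Q$ lives on a progression of span $t/\sqrt a=2\pi/(\kappa H)$. By Fourier inversion, the error in (2) is
\[
\ll\epsilon^9+\kappa\int_{|v|\le H/2}|A_0-B|\,dv+\kappa\int_{|v|>H/2}|B|\,dv .
\]
The range $|v|\le U$ contributes $O(\epsilon)$, by \eqref{eq:major}. The rest contributes $O(\kappa Hxe^{-3t/10}+e^{-t/4})=O(e^{-t/4})$, by Lemma~\ref{lem:minor} and \eqref{eq:Btail}.

For (3), let $w=\pm1/(4\sqrt a)$, so that $|w|\le s/2$. Then
\[
\int e^{\pm y/4}\,dQ(y)=e^{K(s-w)-K(s)+wK'(s)}\cdot t\,\Prob_{s-w}\big(Y\equiv k_0\ (\mathrm{mod}\ t)\big).
\]
The first factor is bounded because $K''\ll a$ on $[s/2,3s/2]$. The second is bounded by (1), applied at $s-w$.
\end{proof}

\section{Distribution of core sizes}\label{sec:distrib}

\subsection{Mean and variance}

\begin{prop}\label{prop:moments}
For $2\le t\le n^{3/5}$,
\[
\E Y_n=\E_sY+O(t),\qquad \Var Y_n=\tau^2\Big(1+O\big(\min(t/\tau,n^{-1/10})\big)\Big).
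\]
\end{prop}

\begin{proof}
For a function $\Psi$ on $[-\pi,\pi]$, put
\[
\langle\Psi\rangle=\frac1{2\pi\Prob_s(N=n)}\int_{-\pi}^\pi\Psi(u)\,\E_se^{iu(N-n)}\,du .
\]
By \eqref{eq:edge} for $N$, we have $\langle u\rangle\ll s^2$ and $\langle u^2\rangle=(1+O(s))/V$. Also $\langle\Psi\rangle\ll s^{3k/2}$ whenever $|\Psi(u)|\le|u|^k$ and $0\le k\le4$.

Define $(X,F,f,\ell)$ to be $(Y,K,a,1/s)$ for small $t$, and $(tW,tL(t\,\cdot),b,t)$ for large $t$. Let $X_n$ be $Y_n$ or $tW_n$ accordingly, and put $M(u)=-F'(s-iu)$. Fourier inversion and the independence of $Y$ and $W$ give
\begin{equation}\label{eq:exact}
\E X_n=\langle M\rangle,\qquad\E X_n^2=\langle M^2+F''(s-iu)\rangle .
\end{equation}
We have $F''(s)=f$, and $F^{(k)}(s-iu)\ll f\ell^{k-2}$ for $k=3,4$ and $|u|\le s$. The range $|u|>s$ contributes $O(e^{-c/s})$, by \eqref{eq:deriv} and \eqref{eq:Ndecay}. Put $\zeta=\ell s^{3/2}$, so that $\sqrt s\ll\zeta\ll n^{-3/20}$. Using $M(u)=M(0)+ifu+O(f\ell u^2)$ and the analogous expansion of $F''$, we get
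\begin{equation}\label{eq:three}
\begin{gathered}
\langle M\rangle=\E_sX+O(f\ell s^3),\qquad \langle F''(s-iu)\rangle=f(1+O(\zeta^2)),\\
\langle M^2\rangle-\langle M\rangle^2=-\frac{f^2}V(1+O(\zeta)).
\end{gathered}
\end{equation}
In both cases $f-f^2/V=\tau^2\asymp f$, so the relative error in the variance is $O(\zeta^2+fs^3\zeta)$, which is $O(\zeta)$. For small $t$, we have $f\ell s^3\asymp t$ and $\zeta^2+fs^3\zeta\ll s+x\sqrt s\ll s\sqrt t\asymp t/\tau$. For large $t$, we have $f\ell s^3\asymp tx^3e^{-x}\ll t$ and $\zeta^2=x^3e^{-x}/\mu\ll(t/\tau)^2$.
\end{proof}

Write $m_k$ for the $k$th factorial moment of $W_n$.

\begin{lem}\label{lem:huge}
If $n^{3/5}<t\le n$, then $0<m\ll n^{-10}$, $m_3\ll n^{-10}m^2$, and
\[
m^2-m_2\asymp m^2\min(1,t^2n^{-3/2}).
\]
\end{lem}

\begin{proof}
Let $p(k)$ be the partition function, with $p(k)=0$ for $k<0$. The Hardy--Ramanujan formula gives
\begin{equation}\label{eq:HR}
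\log p(k)=2\beta\sqrt k-\log(4\sqrt3\,k)+O(k^{-1/2})\qquad(k\ge1).
\end{equation}
As $\beta>1$, it follows that $p(k-t)\le\exp(-n^{1/10})p(k)$ for $k\le n$. By Section~\ref{sec:boltz},
\[
\sum_\lambda q^{|\lambda|}y^{W(\lambda)}=\exp\Big(t\sum_{j\ge1}\frac{\sigma_1(j)}jq^{tj}(y^j-1)\Big)\sum_{k\ge0}p(k)q^k .
\]
Differentiate $k\le3$ times at $y=1$. This expresses $p(n)m_k$ as a combination of the numbers $p(n-jt)$, $j\ge k$, with coefficients $n^{O(1)}$. Hence $m_3\ll n^{-10}m_2$ and, up to factors $1+O(n^{-10})$,
\[
m=t\,\frac{p(n-t)}{p(n)},\qquad m_2=(t^2+3t)\,\frac{p(n-2t)}{p(n)} .
\]
If $t>n/2$, then $m_2=0$ and we are done. Otherwise \eqref{eq:HR} gives
\[
\log\frac{p(n-t)^2}{p(n)p(n-2t)}\asymp t^2n^{-3/2}\ge n^{-3/10}.
\]
Indeed, the terms other than $2\beta\sqrt k$ contribute $O(t^2n^{-2}+n^{-1/2})$ if $t\le n/3$, and $O(\log n)$ if $t>n/3$. Since $3/t=o(n^{-3/10})$, the lemma follows.
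\end{proof}

We conclude that $\sigma^2\asymp n/t$ for small $t$, that $\sigma^2\asymp\mu$ for large $t\le n^{3/5}$, and that $0<\sigma^2\le m\ll1$ for $t>n^{3/5}$. This proves \eqref{eq:sigma}.

\subsection{Proof of the main theorem}
Conditioning on $N=n$ multiplies the law of $Y$, or of $W$, by a nearly Gaussian weight. First let $t\ge2$ be small and $k\equiv n\pmod t$. Put $\rho=a/b\ll x$ and $y=(k-\E_sY)/\sqrt a$. Then
\begin{equation}\label{eq:tiltY}
\Prob(Y_n=k)=t\,\Prob_s(Y=k)\,r_1(k),\qquad r_1(k)=\frac{p_W((n-k)/t)}{t\,p_N(n)} .
\end{equation}
At $W=(n-k)/t$ we have $\wh W=-\sqrt\rho\,y$. So \eqref{eq:llt} gives $r_1\ll1$ and
\begin{equation}\label{eq:r1}
r_1(k)=\sqrt{1+\rho}\,e^{-\rho y^2/2}+O\big(s\sqrt t\,(1+|y|)\big).
\end{equation}
For large $t$, put instead $\rho=b/a\ll1$ and $y=t(\E_sW-w)/\sqrt b$. Then $\Prob(W_n=w)=\Prob_s(W=w)\,r(w)$, where, by \eqref{eq:llt},
\begin{equation}\label{eq:r}
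r(w)=\frac{p_Y(n-tw)}{p_N(n)}=\sqrt{1+\rho}\,e^{-\rho y^2/2}+O(\sqrt s).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Chebyshev's inequality, the integer-valued variable $W_n$ has an atom of mass $\gg1/(1+\sigma)$. A distribution function with a jump differs somewhere from any continuous one by at least half of that jump. This proves the lower bound.

The upper bounds are trivial when $\sigma$ is bounded. We may therefore assume that $\mu\ge1$, that $t\le n^{3/5}$, and that $\epsilon=t/\tau\asymp1/\sigma$ is small. By Proposition~\ref{prop:moments} and Lemma~\ref{lem:gamma}(1), it is enough to prove them with $\E_sY$ and $\tau$ in place of $\E Y_n$ and $t\sigma$. Write $r_0(y)=\sqrt{1+\rho}\,e^{-\rho y^2/2}$. Its supremum and total variation are $O(1)$.

\smallskip\noindent\textbf{Case 1}: $t$ is small.
Here $\epsilon\asymp s\sqrt t$ and $\tau=\sqrt{a/(1+\rho)}$. Take $k_0=n$ in Section~\ref{sec:residue}. Then
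\begin{align*}
\Prob\big(Y_n\le\E_sY+y\sqrt a\big)&=\int_{(-\infty,y]}r_0\,dQ+O(\epsilon)\\
&=\int_{-\infty}^yr_0(u)g(u)\,du+O(\epsilon)
=\Prob\big(\wh G\le y\sqrt{1+\rho}\big)+O(\epsilon).
\end{align*}
The first step uses \eqref{eq:tiltY}, \eqref{eq:r1} and Proposition~\ref{prop:Q}(3). The second is integration by parts with Proposition~\ref{prop:Q}(1). The third is Lemma~\ref{lem:gamma}(2), since $\rho/\sqrt t\ll\epsilon$. In the same way, Proposition~\ref{prop:Q}(2) gives
\[
\frac\tau t\,\Prob(Y_n=k)=g(y)e^{-\rho y^2/2}+O(\epsilon+e^{-t/4})=g\big(y\sqrt{1+\rho}\big)+O(\epsilon+e^{-t/4}).
\]

\smallskip\noindent\textbf{Case 2}: $t$ is large.
Here $\epsilon\asymp\mu^{-1/2}\ge\max(\sqrt s,t^{-1/2})$ and $\tau=\sqrt{b/(1+\rho)}$. Under $\Prob_s$, the weight $W$ is a sum of $t$ independent copies of a variable with variance $\asymp e^{-x}$ and third moment $O(e^{-x})$. The Berry--Esseen theorem gives $\dK(-\wh W,Z)\ll\epsilon$. Case (iv) of Lemma~\ref{lem:llt} gives $(\sqrt b/t)\Prob_s(W=w)=\phi(y)+O(\epsilon)$. Now apply \eqref{eq:r} as in Case 1, using the identity
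\[
r_0(y)\phi(y)=\sqrt{1+\rho}\,\phi\big(y\sqrt{1+\rho}\big).
\]
We obtain both estimates with $Z$ and $\phi$ in place of $\wh G$ and $g$. By Lemma~\ref{lem:gamma}(3), passing to $\wh G$ and $g$ costs $O(t^{-1/2})=O(\epsilon)$.
\end{proof}

\subsection{Consequences of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
For $t\le5$ the distance to every normal law is $\gg1$, by \eqref{eq:classical}. Let $t\ge6$. The upper bound follows from \eqref{eq:sigma}, \eqref{eq:main} and Lemma~\ref{lem:gamma}(3). For small $t$, the same results show that the distance to any normal law is at least $(c-O(x))/\sqrt t$. This is the lower bound when $x$ is below a suitable constant. For all other $x$ we have $1+\sigma^2\asymp1+\mu$, and the lower bound of Theorem~\ref{thm:main} applies.

Finally, $\E e^{c|\wh Y_n|}\ll1$ when $\mu\ge1$. For small $t$ this follows from $r_1\ll1$ and Proposition~\ref{prop:Q}(3). For large $t$ it follows from $r\ll1$ and the bound $\log\E_se^{u(W-\E_sW)}\ll\mu u^2$ for $|u|\le x_0/2$. In both cases Proposition~\ref{prop:moments} adjusts the normalization. So weak convergence implies convergence of moments.
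\end{proof}

\begin{lem}\label{lem:gap}
For each $x_2>0$ there is $c>0$ such that $\E Y_n\le(1-c)\alpha\sqrt n/\beta$ whenever $x\ge x_2$ and $n$ is sufficiently large.
\end{lem}

\begin{proof}
We have $s^2\alpha\sqrt n/\beta\sim x/2$ and $s^2n\to\pi^2/6$. For $x\ge4$, use $Y_n\le n$. For $x_2\le x\le4$, Proposition~\ref{prop:moments} gives $s^2\E Y_n=\pi^2/6+x^2L'(x)+o(1)$, and we apply \eqref{eq:trap} and compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical} for $t\ge6$]
Put $\Theta=t^{3/2}s=x\sqrt t$, and first let $t$ be small. The variable $G\sqrt n/\beta$ has mean $\alpha\sqrt n/\beta$ and standard deviation $\tau(1+O(x))$. By Case~1 above and Lemmas~\ref{lem:R} and~\ref{lem:gamma}(1),
\[
D(n,t)=\dK(\wh G,\wh G+d)+O(x),\qquad d=\frac{\alpha\sqrt n/\beta-\E_sY}\tau=\frac{\delta+O(t+t^2x^2)}\tau .
\]
Since $\wh G$ has bounded density and variance $1$, we have $\dK(\wh G,\wh G+d)\asymp\min(1,|d|)$. Also $\delta/\tau\asymp\Theta$. This gives the upper bound, which is trivial for large $t$.

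Choose a large constant $t_0$ and a small constant $x_2\le x_0$. If $t\ge t_0$ and $x\le x_2$, then $d\asymp\Theta$ and $x\le\min(x_2,\Theta/\sqrt{t_0})$, so the lower bound follows. If $t<t_0$, it follows from Theorem~\ref{thm:main}. If $x>x_2$, take $c$ from Lemma~\ref{lem:gap}. Markov's inequality gives $\Prob(\beta Y_n/\sqrt n\le(1-c/2)\alpha)\ge c/2$, whereas $\Prob(G\le(1-c/2)\alpha)\ll1/t=o(1)$. So $D(n,t)\gg1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
The first claim follows from the estimate just proved, together with \eqref{eq:classical} for $t\le5$. The second follows from Lemma~\ref{lem:R} and Proposition~\ref{prop:moments} if $x\to0$, and from Lemma~\ref{lem:gap} otherwise.
\end{proof}

\subsection{The values $t\le5$}
In this subsection $t\ge2$ is fixed. Put $B_t=t^{1+t/2}(2\pi)^{-\alpha}$. For $k\equiv n\pmod t$, Lemma~\ref{lem:R}, \eqref{eq:tiltY} and \eqref{eq:r1} give
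\begin{equation}\label{eq:fixed}
\Prob(Y_n=k)=B_ts^\alpha c_t(k)e^{-sk}\big(1+O(s+s^3k^2)\big).
\end{equation}
Following~\cite{AS}, let $C_t(k)=\sum_{j\ge0}c_t(k-jt)$. This counts the points of a union of lattice cosets in a ball of dimension $t-1$.

\begin{prop}\label{prop:lattice}
Fix $t\ge2$ and $0<\kappa\le\min(1,\alpha)$. Then $D(n,t)=O(n^{-\kappa/2})$ if and only if
\begin{equation}\label{eq:lattice}
C_t(k)=\frac{k^\alpha}{B_t\Gamma(\alpha+1)}+O(k^{\alpha-\kappa}).
\end{equation}
\end{prop}

\begin{proof}
Let $E(y)=\sum_{k\le y,\,k\equiv n}c_t(k)-y^\alpha/(B_t\Gamma(\alpha+1))$. Then \eqref{eq:lattice} says that $E(y)\ll y^{\alpha-\kappa}$ for $y\ge1$, for every class of $n$ modulo $t$. Summing \eqref{eq:fixed} and using $\E_sY^2\ll s^{-2}$, we get
\[
\Prob(Y_n\le y)-\Prob(G\le\beta y/\sqrt n)=B_ts^\alpha I(y)+O(s),\qquad I(y)=\int_{[0,y]}e^{-su}\,dE(u).
\]
If \eqref{eq:lattice} holds, integration by parts gives $I(y)\ll s^{\kappa-\alpha}$, as required. Conversely, suppose that $I\ll s^{\kappa-\alpha}$. Given a large $y$, choose $n\asymp y^2$ in the prescribed class. Then $E(y)=\int_{[0,y]}e^{su}\,dI(u)\ll y^{\alpha-\kappa}$.
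\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical} for $t\le5$]
By \cite[Theorem 1.1]{AS}, \eqref{eq:lattice} holds with $\kappa=1/2$, so $D(n,t)\ll n^{-1/4}$. If $k\equiv n\pmod t$ and $k\asymp\sqrt n$, then \eqref{eq:fixed} gives
\[
\sqrt n\,\Prob(Y_n=k)\asymp c_t(k)\,k^{(3-t)/2}.
\]
For $t=2$ and every $n$, we can take $k$ triangular, so that $c_2(k)=1$. Thus $Y_n$ has an atom of mass $\gg n^{-1/4}$.

For $t=3,4,5$, every large $k$ occurs for some $n$, and $\sigma\asymp\sqrt n$. So it suffices to show that $c_t(k)k^{(3-t)/2}$ is unbounded. We use the formulas
\[
c_3(k)=\sum_{d\mid3k+1}\Big(\frac d3\Big),\qquad c_4(k)=\frac{R_3(8k+5)}{24},\qquad c_5(k)=\sum_{d\mid k+1}\Big(\frac d5\Big)\frac{k+1}d,
\]
where $R_3$ counts representations as a sum of three squares; see \cite{GO}, \cite{HS,OS} and \cite{GKS} respectively. If $3k+1=7^j$, then $c_3(k)=j+1$. If $8k+5=5f^2$, where $f$ is a product of distinct odd primes $p$ with $(\frac{-5}p)=-1$, then Hurwitz's formula
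\[
R_3(5f^2)=24\prod_{p\mid f}\Big(p+1-\Big(\frac{-5}p\Big)\Big)
\]
gives $c_4(k)=f\prod(1+2/p)$. If $k+1$ is a product of distinct primes $p\equiv1\pmod5$, then $c_5(k)=(k+1)\prod(1+1/p)$. Both products are unbounded, by Dirichlet's theorem.
\end{proof}

\section{Hook lengths divisible by a large integer}\label{sec:poisson}

We use the Stein--Chen method. In the next two lemmas $t$ is large and $t\le n^{3/5}$. Put $\zeta=ts^{3/2}=o(1)$ and $w_0=\E_sW$. By \eqref{eq:three}, $m=w_0+O(\mu\zeta^2)$, and $\mu\zeta^2=x^3e^{-x}$. Thus
\begin{equation}\label{eq:m}
m\sim w_0\asymp\mu,\qquad m-w_0\ll1 .
\end{equation}
Define $\mathcal S(f)=\E[W_nf(W_n)-mf(W_n+1)]$.

\begin{lem}\label{lem:stein}
Let $f:\R\to\R$ be locally Lipschitz, with $|f'(w)|\le1+|w-w_0|/\sqrt{1+\mu}$. Then $\mathcal S(f)\ll\mu^2\zeta^2$.
\end{lem}

\begin{proof}
The weight $r$ in \eqref{eq:r} is defined on $\R$. By \eqref{eq:llt}, $r(w_0)\asymp1$ and $r^{(k)}\ll\zeta^k$ for $k=0,1,2$. Hence the function
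\[
D_j(w)=r(w+j)-\frac{r(w_0+j)}{r(w_0)}\,r(w)
\]
vanishes at $w_0$ and has derivative $O(j\zeta^2)$.

As $W$ is compound Poisson, $\E_s[WF(W)]=\sum_jj\nu_j\E_sF(W+j)$. Apply this to $F=fr$ and to $F=r$. Put $\bar f=\E f(W_n+1)$, so that $\E_s[(f(W+1)-\bar f)r(W)]=0$. We obtain
\begin{align*}
\mathcal S(f)={}&\sum_{j\ge2}j\nu_j\,\E_s\big[(f(W+j)-f(W+1))\,r(W+j)\big]\\
&+\sum_{j\ge1}j\nu_j\,\E_s\big[(f(W+1)-\bar f)\,D_j(W)\big].
\end{align*}
Let $T=|W-w_0|$, so that $\E_sT^2\ll\mu$ and $\E_sT^4\ll\mu(1+\mu)$. The first sum is
\[
\ll\sum_{j\ge2}j^3\nu_j\ll te^{-2x}=\mu^2\zeta^2/x^3\ll\mu^2\zeta^2 .
\]
Next, $|f(W+1)-f(w_0+1)|\le2T+T^2/\sqrt{1+\mu}$, which has norm $O(\sqrt\mu)$ in $L^2(\Prob_s)$. As $r\ll1$, we get $\bar f-f(w_0+1)\ll\sqrt\mu$, and so $f(W+1)-\bar f$ also has norm $O(\sqrt\mu)$. Since $D_j(W)\ll j\zeta^2T$, the Cauchy--Schwarz inequality bounds the second sum by $O(\mu\zeta^2\sum_jj^2\nu_j)=O(\mu^2\zeta^2)$.
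\end{proof}

For the lower bound, we need the variance to fall short of the mean for every value of $x$.

\begin{lem}\label{lem:defect}
We have $m-\sigma^2\gg\mu^2\zeta^2$.
\end{lem}

\begin{proof}
Let $\Lambda(u)=\sum_jj(j-1)\nu_je^{ijtu}=\Lambda(0)(1+O(t|u|))$. Put $v_1=-L'(x)$ and $v_2=L''(x)$, so that $b=t^3v_2$ and $\Lambda(0)=t(v_2-v_1)$. By \eqref{eq:exact} and \eqref{eq:three},
\[
m-\sigma^2=\frac{\langle M\rangle^2-\langle M^2\rangle}{t^2}-\langle\Lambda\rangle
=\frac{3tx^3v_2^2}{\pi^2}(1+o(1))-t(v_2-v_1)(1+o(1)).
\]
Now $tx^3v_2^2\asymp\mu^2\zeta^2$. So it suffices to show that the ratio of $v_2-v_1$ to $3x^3v_2^2/\pi^2$ is at most $1-c$ for $x\ge x_0$.

The coefficient of $e^{-jx}$ in $v_2-v_1$ is $(j-1)\sigma_1(j)\le(j^3-j)/2$. In $3v_2^2$ it is at least $3\sum_{0<i<j}i^2(j-i)^2=(j^5-j)/10$. Hence $v_2-v_1\le3v_2^2$. This settles $x\ge2.2$, since $2.2^3>\pi^2$.

On $[x_0,2.2]$ it is enough, by compactness, to prove that $v_2(1-\theta)<v_1$, where $\theta=3x^3v_2/\pi^2$. We may assume that $\theta<1$. Each function $e^{-4\pi^2j/x}$ is convex on this interval, so \eqref{eq:modular} gives $v_2\ge\pi^2/(3x^3)-1/(2x^2)$. Using $2.2<\pi^2/3-1$ and \eqref{eq:trap}, we conclude that
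\[
v_2(1-\theta)=\theta\Big(\frac{\pi^2}{3x^3}-v_2\Big)\le\frac1{2x^2}<\frac{\pi^2}{6x^2}-\frac1{2x}<v_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Write $d=\dTV(W_n,\Po(m))$.

\smallskip\noindent\textbf{Case 1}: $t$ is large and $t\le n^{3/5}$.
For each $A\subseteq\Z_{\ge0}$, the equation $mf(w+1)-wf(w)=\mathbf 1_A(w)-\Po(m)(A)$ has a solution with $|f(w+1)-f(w)|\le\min(1,1/m)$; see \cite[Lemma 1.1.1]{BHJ}. Interpolate $f$ linearly, and extend it by a constant to the left. Lemma~\ref{lem:stein} then gives $d\ll\mu^2\zeta^2/(1+\mu)$.

For the converse we truncate a linear test function, an idea of Barbour and Hall~\cite{BH}. For $B\ge1$, let
\[
f_\infty(w)=w-m,\qquad f_B(w)=\frac{w-m}{1+(w-m)^2/(B^2(1+\mu))}.
\]
Then $\mathcal S(f_\infty)=\sigma^2-m$ and $f_B'(w)-1\ll|w-m|/(B\sqrt{1+\mu})$. By \eqref{eq:m} and Lemma~\ref{lem:stein}, $\mathcal S(f_B-f_\infty)\ll\mu^2\zeta^2/B$. If $B$ is a large constant, Lemma~\ref{lem:defect} now gives $|\mathcal S(f_B)|\gg\mu^2\zeta^2$. The function
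\[
wf_B(w)-mf_B(w+1)=(w-m)f_B(w)-m\big(f_B(w+1)-f_B(w)\big)
\]
is $O(1+\mu)$ and has mean zero under $\Po(m)$. Hence $\mathcal S(f_B)\ll(1+\mu)d$, and so
\[
d\asymp\frac{\mu^2\zeta^2}{1+\mu}\asymp\min(m,m^2)\,t^2n^{-3/2}\asymp x^3e^{-x}\min(1,\mu).
\]
This is $\asymp1$ if $t\le\sqrt n$, and it tends to zero exactly when $x\to\infty$.

\smallskip\noindent\textbf{Case 2}: $t>n^{3/5}$.
Let $f$ be an indicator function on $\Z_{\ge0}$ and let $\Delta$ be the forward difference. Newton's formula gives $f(w)=f(0)+w\Delta f(0)+\binom w2\Delta^2f(0)+O(\binom w3)$. So the means of $f$ under the two laws differ by
\[
\tfrac12\Delta^2f(0)\,(m_2-m^2)+O(m_3+m^3).
\]
Lemma~\ref{lem:huge} gives the upper bound, and also the lower bound on taking $f=\mathbf 1_{\{2\}}$. In this case $d\to0$.

\smallskip\noindent\textbf{Case 3}: $t$ is small.
By Lemma~\ref{lem:R} and Proposition~\ref{prop:moments},
\[
m=\frac nt(1+O(x))\gg\sqrt n,\qquad \sigma^2\le\frac{1+O(x)}{2ts^2}.
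\]
So $\sigma^2/m\le3/\pi^2+O(x)\le1/2$. If $d\to0$ along a sequence of such pairs $(n,t)$ with $n\to\infty$, then $(W_n-m)/\sqrt m$ converges in law to $Z$. Fatou's lemma would give $\liminf\sigma^2/m\ge1$, a contradiction. Hence $d\asymp1$.

\smallskip
Finally, suppose that $t\to\infty$ and $te^{-\beta t/\sqrt n}\to\nu<\infty$. Then $x\to\infty$, so $d\to0$ and $w_0\sim\mu$. By \eqref{eq:m} and Lemma~\ref{lem:huge}, $m\to\nu$. This proves the last assertion.
\end{proof}

\end{document}
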